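\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\def\rn{\mathbb{R}^N}
\def\into{\int_\Omega}
\def\vare{\varepsilon}
\def\cS{\mathcal{S}}
\def\cH{\mathcal{H}}
\def\diam{\operatorname{diam}}

\title{Maximal regularity for singular elliptic problems:\\ pointwise and Calder\'on--Zygmund estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a Calder\'on--Zygmund theory for the homogeneous Dirichlet problem associated to
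$$
-\Delta_p u=\frac{f}{u^\gamma}\quad\text{in }\Omega,
$$
where $f\ge0$, $\gamma>0$ and $1<p<\infty$. For the Laplacian in a convex or $C^1$ domain we prove that $f\in L^m(\Omega)$ if and only if $u^{1+\gamma}\in W^{2,m}_0(\Omega)$, in the optimal range $m>1$, $m(1-\gamma)<1$. If $\gamma>1$, then $u^{\gamma-1}|\nabla u|^p$ is bounded pointwise, up to the boundary, by the maximal function of $f$. In rough domains we give a necessary and sufficient condition for the $L^m$ estimates. As a consequence we find, for all $p$, $\gamma$ and $m>1$, the exact range of exponents $q>1$ for which $u\in W^{1,q}_0(\Omega)$.
\end{abstract}

\section{Introduction}

Our model is the following problem in a bounded domain $\Omega$ of $\rn$, $N\ge2$:
\begin{equation}\label{model}
\begin{cases}
\displaystyle -\Delta u=\frac{f}{u^\gamma} & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega .
\end{cases}
\end{equation}
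Here $\gamma>0$ and $f\ge0$. The equation first appeared in the description of a conductor heated by an electric current \cite{fm}, and it also governs boundary layers in pseudoplastic fluids. The survey \cite{ops} gives an account of these models.

Existence and uniqueness for \eqref{model} are well understood. Classical solutions were constructed in \cite{crt}, and Boccardo and Orsina \cite{bo} solved the problem for every $f\in L^1(\Omega)$. Oliva and Petitta \cite{op} proved that in a smooth domain the distributional solution is unique, whether or not its energy is finite.

Much less is known about regularity. The right-hand side may blow up along the whole boundary, at a rate that depends on the unknown, and it need not be integrable. For H\"older continuous $f$ bounded away from zero and smooth $\Omega$, Lazer and McKenna \cite{lm} showed that $u\in H^1_0(\Omega)$ exactly when $\gamma<3$. Global gradient and H\"older bounds for bounded data are in \cite{dp,gl}. Data comparable to a power of the distance from the boundary are treated in \cite{dhr,bgh}, and the growth rate of $u$ near a Lipschitz boundary is studied in \cite{glz,wz}.

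For a general $f\in L^m(\Omega)$ one knows from \cite{bo} that $u^{\frac{1+\gamma}2}\in H^1_0(\Omega)$. That paper also gives the summability of $u$ and, if $\gamma<1$, that of $\nabla u$ up to the exponent $2$. Finiteness of the energy was investigated in \cite{am,sz,op,ha}; for $\gamma>1$ it is guaranteed precisely when $\gamma<3-\frac2m$ \cite{op}. Versions for the $p$-Laplacian are in \cite{dc,cst,eov}. These global results stop at the energy exponent, and for $\gamma>1$ even the existence of a trace was left open in \cite[Section 5]{op}. To our knowledge, \eqref{model} has had no counterpart of the Calder\'on--Zygmund theorem, not even in a ball.

\medskip

In this paper we prove such a theorem. Let $\Omega$ be convex or of class $C^1$, let $1<m<\infty$, and assume $m(1-\gamma)<1$. Then
\begin{equation}\label{head1}
f\in L^m(\Omega)\iff u^{1+\gamma}\in W^{2,m}_0(\Omega),\qquad
C^{-1}\|f\|_{m}\le\|D^2u^{1+\gamma}\|_{m}\le C\|f\|_{m}.
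\end{equation}
The restriction on $m$ is void for $\gamma\ge1$ and cannot be removed for $\gamma<1$. The function $v=u^{1+\gamma}$ solves
\begin{equation}\label{veq}
-\Delta v+\frac{\gamma}{1+\gamma}\frac{|\nabla v|^2}{v}=(1+\gamma)f,
\end{equation}
so \eqref{head1} is a statement of maximal regularity: each term on the left is as summable as the datum. For $\gamma>1$ we prove more, namely
\begin{equation}\label{head2}
u^{\gamma-1}|\nabla u|^2+\frac{u^{1+\gamma}}{\delta^2}\le C\,Mf\quad\text{a.e. in }\Omega,
\end{equation}
where $\delta$ is the distance from the boundary and $M$ is the Hardy--Littlewood maximal operator.

We also characterize the domains in which \eqref{head1} and \eqref{head2} hold, among all those with a capacity density condition. The characterization shows that the singularity has a regularizing effect at a rough boundary. The linear problem $-\Delta u=f$ can have $D^2u\notin L^1(\Omega)$ with $f$ smooth and $\Omega$ of class $C^1$ \cite{jk}. In contrast, in any Lipschitz domain \eqref{head1} holds for all $\gamma>0$ if $m$ is close to $1$, and for all $m$ if $\gamma$ is large. For $\gamma\ge3$ it holds for all $m$ in every bounded simply connected planar domain.

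The first order estimates are proved for the $p$-Laplacian, for every $1<p<\infty$. They determine the optimal space $W^{1,q}_0(\Omega)$ for $L^m$ data. The threshold $\gamma<3-\frac2m$ is the case $p=q=2$ of this result, and the solution always has a trace when $\gamma>1$.

The proofs rest on two observations. First, if $z$ is a $p$-harmonic replacement of $u$, then $0\le u-z\le u$, so the test function $(u-z)^\gamma$ cancels the singularity. This gives a comparison estimate at the energy level with merely integrable data. Second, around each point there is a scale below which $u$ is comparable to a constant and the equation is not singular. The choice of this scale is in the spirit of Hedberg's inequality \cite{he}, and below it we use the potential estimates of \cite{km,kum,dz,np}. To pass from the comparison estimate to $L^m$ bounds we use the real variable method of Caffarelli and Peral \cite{cp}. The idea of characterizing such bounds by a reverse H\"older inequality for the homogeneous equation is due to Shen \cite{sh}, in the linear theory.

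\medskip

The paper is organized as follows. Section \ref{sec2} contains the assumptions, the main results, and the comparison lemma. The pointwise estimates are proved in Section \ref{sec3} and the $L^m$ estimates in Section \ref{sec4}. Section \ref{sec5} deals with the optimal Sobolev regularity. Extensions and open problems are collected in Section \ref{sec6}, and the real variable lemma is proved in the Appendix.

\subsection{Notations and auxiliary functions}

We set $\delta(x)=\operatorname{dist}(x,\rn\setminus\Omega)$ and $T_n(r)=\min(r,n)$ for $r\ge0$. Functions defined on $\Omega$ are extended by zero. If $B$ is a ball, $\lambda B$ is the concentric ball dilated by $\lambda$. We write $\|\cdot\|_m$ for the $L^m$ norm and $m'=\frac m{m-1}$. For $f\ge0$ and $0\le s<1$ let
$$
M_sf(x)=\sup_{r>0}\,r^s\fint_{B_r(x)}f,\qquad M=M_0 .
$$
Recall that $M_s$ maps $L^m(\rn)$ into $L^{\frac{Nm}{N-sm}}(\rn)$ if $m>1$ and $sm<N$.

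Given $p$ and $\gamma$, and a nonnegative function $u$, we put
$$
\kappa=\frac{p-1+\gamma}{p},\qquad U=u^\kappa,\qquad
V_s[u]=\frac{u^{p-1+\gamma}}{\delta^{p-s}},\qquad F_s[u]=u^{\gamma-1+s}|\nabla u|^{p-s}.
$$
Both $V_s[u]$ and $F_s[u]$ are understood to vanish outside $\Omega\cap\{u>0\}$. Thus $V_0[u]=U^p\delta^{-p}$ and $F_0[u]=\kappa^{-p}|\nabla U|^p$. The letters $C$ and $c$ stand for positive constants that do not depend on the functions or on the balls under consideration.

\section{Setting of the problem and some preliminary tools}\label{sec2}

\subsection{Main assumptions and main results}

Let $1<p<\infty$, $\gamma>0$, and $0\le f\in L^1(\Omega)$ with $f\not\equiv0$. We study
\begin{equation}\label{pb}
\begin{cases}
\displaystyle -\Delta_p u=\frac{f}{u^\gamma} & \text{in }\Omega,\\
u=0 & \text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Delta_pu=\operatorname{div}(|\nabla u|^{p-2}\nabla u)$. Throughout, $\Omega$ is a bounded connected open set satisfying the capacity density condition
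\begin{equation}\label{cdc}
\operatorname{cap}_p\big(\overline{B_r(x)}\setminus\Omega,\,B_{2r}(x)\big)\ge c_0\,r^{N-p}\quad\text{for all }x\notin\Omega,\ r>0 .
\end{equation}
This is true for Lipschitz domains, for simply connected planar domains if $p=2$, and for all domains if $p>N$. By \cite{le,haj}, condition \eqref{cdc} implies the Hardy inequalities
\begin{equation}\label{hardy}
\into\frac{|\varphi|^p}{\delta^p}\le C\into|\nabla\varphi|^p,\qquad
\frac{|\varphi|^p}{\delta^p}\le C\,M(|\nabla\varphi|^p)\ \text{ a.e. in }\Omega,
\end{equation}
for every $\varphi\in W^{1,p}_0(\Omega)$.

The problems
\begin{equation}\label{approx}
-\Delta_pu_n=\frac{T_n(f)}{(u_n+\frac1n)^\gamma},\qquad u_n\in W^{1,p}_0(\Omega),
\end{equation}
have unique positive solutions. They are bounded, of class $C^1(\Omega)$, and nondecreasing in $n$, and their limit $u$ solves the equation in \eqref{pb} in the sense of distributions \cite{bo,dc,cst}. We call $u$ \emph{the solution} to \eqref{pb}. If $p=2$ and $\Omega$ is smooth, it is the only distributional solution in the sense of \cite{op}. All our estimates are first proved in the following class.

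\begin{defin}
Let $B$ be a ball and $0\le f\in L^1(B)$. We write $u\in\cS(f,B)$ if $u\in W^{1,p}(B)$ is bounded and nonnegative, vanishes quasi-everywhere in $B\setminus\Omega$, and satisfies
$$
-\Delta_pu=g\ \text{ in }\Omega\cap B,\qquad\text{with } 0\le g\in L^\infty(\Omega\cap B)\ \text{ and }\ g\,u^\gamma\le f .
$$
We denote by $\cH(B)$ the set of such functions with $g=0$.
\end{defin}

Clearly $u_n\in\cS(f,B)$ for every ball $B$. The geometry of $\Omega$ enters through two conditions, both concerning $p$-harmonic functions only. In each of them we require a constant $C_0$ such that the stated inequality holds for all $x_0\in\partial\Omega$, all $R>0$, and all $z\in\cH(B_R(x_0))$ with $z\le1$:
\begin{gather}
z(x)\le C_0\Big(\frac{|x-x_0|}{R}\Big)^{\sigma}\quad\text{for }x\in\Omega\cap B_R(x_0),\tag{$D_\sigma$}\\
\fint_{B_{R/4}(x_0)}\Big(\frac{z^{p-1+\gamma}}{\delta^p}\Big)^m\le \frac{C_0}{R^{pm}} .\tag{$R_m$}
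\end{gather}

\begin{remark}\label{remD}
The following facts are classical. Under \eqref{cdc}, $(D_\sigma)$ holds for some $\sigma>0$ \cite[Chapter 6]{hkm}. In a convex domain $(D_1)$ holds, by comparison with a radial barrier. In a $C^1$ domain the same barrier gives $z\le C(|x-x_0|/R+\vare)$ for $R\le R_\vare$, and iteration gives $(D_\sigma)$ for every $\sigma<1$. If $p=2$ and $\Omega$ is a simply connected planar domain, $(D_{1/2})$ holds by Beurling's projection theorem.
\end{remark}

We can now state the main results.

\begin{theorem}\label{thmP}
Assume $(D_\sigma)$ with $\sigma(p-1+\gamma)>p$. Then the solution to \eqref{pb} satisfies
\begin{equation}\label{point}
|\nabla U|^p+\frac{U^p}{\delta^p}\le C\,Mf\quad\text{a.e. in }\Omega,
\end{equation}
where $C$ depends only on $N,p,\gamma,\sigma$ and $C_0$.
\end{theorem}

\begin{theorem}\label{thmM}
Let $1<m<\infty$. Condition $(R_m)$ holds if and only if there is a constant $C$ such that
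\begin{equation}\label{local}
\left(\fint_{\frac12B}\Big(|\nabla U|^p+\frac{U^p}{\delta^p}\Big)^m\right)^{\frac1m}\le C\fint_B\frac{U^p}{\delta^p}+C\left(\fint_Bf^m\right)^{\frac1m}
\end{equation}
for all balls $B$ centered on $\partial\Omega$, all $0\le f\in L^m(B)$ and all $u\in\cS(f,B)$. In this case the solution to \eqref{pb} satisfies
\begin{equation}\label{global}
\Big\||\nabla U|^p+\frac{U^p}{\delta^p}\Big\|_m\le C\|f\|_m .
\end{equation}
\end{theorem}

For the Laplacian the two conditions are also necessary for the global estimates, and we obtain second derivatives.

\begin{theorem}\label{thmL}
Let $p=2$ and $1<m<\infty$. The following are equivalent:
\begin{enumerate}
\item[(i)] condition $(R_m)$ holds;
\item[(ii)] estimate \eqref{global} holds for all data in $L^m(\Omega)$;
\item[(iii)] for all data in $L^m(\Omega)$ one has $u^{1+\gamma}\in W^{2,m}_0(\Omega)$ and $\|D^2u^{1+\gamma}\|_m\le C\|f\|_m$.
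\end{enumerate}
If they hold, then \eqref{head1} is true for every datum in $L^1(\Omega)$. Moreover, \eqref{point} holds for all data if and only if $(D_\sigma)$ holds for some $\sigma>\frac2{1+\gamma}$.
\end{theorem}

\begin{corollary}\label{cor}
Let $1<m<\infty$. If $(D_\sigma)$ holds and $\sigma(p-1+\gamma m')>p$, then $(R_m)$ holds. In particular \eqref{global}, and \eqref{head1} when $p=2$, are valid in the following cases:
\begin{enumerate}
\item[(a)] $\Omega$ is convex or of class $C^1$, and $m(1-\gamma)<1$;
\item[(b)] $p=2$, $\Omega$ is a simply connected planar domain, and $\gamma m'>3$;
\item[(c)] $\Omega$ satisfies \eqref{cdc}, and $\gamma m'$ exceeds a constant depending on $N,p,c_0$.
\end{enumerate}
If $\Omega$ is of class $C^2$ and $m(1-\gamma)\ge1$, then \eqref{global} fails for every datum in $L^m(\Omega)$.
\end{corollary}

The last result describes the regularity of $u$ itself.

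\begin{theorem}\label{thmS}
Let $\Omega$ be convex or of class $C^1$, and let $1<m,q<\infty$. The solution to \eqref{pb} belongs to $W^{1,q}_0(\Omega)$ for every datum in $L^m(\Omega)$ if and only if
\begin{align}
q\,\big(N-m(1-\gamma)\big)&\le Nm(p-1+\gamma)&&\text{when }\gamma\le1,\label{q1}\\
q\,\big(1+m(\gamma-1)\big)&< m(p-1+\gamma)&&\text{when }\gamma>1.\label{q2}
\end{align}
For $\gamma>1$ the same statement is true with $m=1$, in every Lipschitz domain.
\end{theorem}

\subsection{The homogeneous case and a comparison lemma}

A function $z\in\cH(B)$ is a nonnegative subsolution of the $p$-Laplace equation in the whole of $B$. Hence, for every $a>0$ (see \cite[Chapter 3]{hkm}),
\begin{equation}\label{sup}
\sup_{\frac12B}z^a\le C\fint_Bz^a .
\end{equation}
We next record a local form of the basic estimate of \cite{bo}.

\begin{lemma}\label{cacc}
Let $u\in\cS(f,B)$ and $0\le\phi\in C^\infty_c(B)$. Then $\phi U\in W^{1,p}_0(\Omega)$ and
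\begin{equation}\label{cacc1}
\int_B|\nabla U|^p\phi^p\le C\int_Bf\phi^p+C\int_BU^p|\nabla\phi|^p .
\end{equation}
\end{lemma}

\begin{proof}
For $\tau>0$ the function $(u^\gamma-\tau^\gamma)^+\phi^p$ belongs to $W^{1,p}_0(\Omega\cap B)$. We use it as a test function and recall that $gu^\gamma\le f$. This gives
$$
\gamma\int_{\{u>\tau\}}u^{\gamma-1}|\nabla u|^p\phi^p\le\int_Bf\phi^p+p\int_{\{u>\tau\}}u^\gamma|\nabla u|^{p-1}\phi^{p-1}|\nabla\phi| .
$$
Apply Young's inequality and let $\tau\to0$.
\end{proof}

Taking $\phi=1$ on $\Omega$, we see that $U_n=u_n^\kappa$ satisfies
\begin{equation}\label{basic}
\into|\nabla U_n|^p\le C\into f,\qquad\text{and so}\qquad U_n\rightharpoonup U\ \text{ in }W^{1,p}_0(\Omega).
\end{equation}
Also, if $B$ has radius $R$ and $z\in\cH(B)$ with $z\le1$, then \eqref{cacc1} with $f=0$ and \eqref{hardy} give
\begin{equation}\label{zL1}
\fint_{\frac12B}\frac{z^{p-1+\theta}}{\delta^p}\le \frac{C_\theta}{R^p}\qquad\text{for every }\theta>0 .
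\end{equation}

The next lemma is our main tool. Only the $L^1$ norm of the datum appears in it.

\begin{lemma}\label{comp}
Let $B$ be a ball of radius $R$, let $u\in\cS(f,2B)$ and $\vare\in(0,1)$. There exist $z\in\cH(B)$ with $z\le u$, and $0\le W\in W^{1,p}_0(\Omega\cap B)$, such that
\begin{gather}
U^p\le C\big(z^{p-1+\gamma}+W^p\big)\quad\text{in }B,\label{comp1}\\
\fint_B|\nabla W|^p\le\frac{\vare}{R^p}\fint_{2B}U^p+C_\vare\fint_{2B}f .\label{comp2}
\end{gather}
Here $C$ depends only on $p,\gamma$, and $C_\vare$ only on $N,p,\gamma,\vare$.
\end{lemma}

\begin{proof}
Let $z$ be $p$-harmonic in $\Omega\cap B$ with $w:=u-z\in W^{1,p}_0(\Omega\cap B)$. By the comparison principle $0\le z\le u$, so $0\le w\le u$. Set
$$
\mathcal D=\big(|\nabla u|^{p-2}\nabla u-|\nabla z|^{p-2}\nabla z\big)\cdot\nabla w\ge0 .
$$
We test the difference of the equations with $(w^\gamma-\tau^\gamma)^+$ and let $\tau\to0$. Since $gw^\gamma\le gu^\gamma\le f$, we obtain
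\begin{equation}\label{diss}
\gamma\int_{\{w>0\}}w^{\gamma-1}\mathcal D\le\int_Bf .
\end{equation}
The usual monotonicity inequalities, combined with Young's inequality if $p<2$, show that for every $\eta>0$
\begin{equation}\label{mono}
|\nabla w|^p\le\eta|\nabla u|^p+C_\eta\mathcal D .
\end{equation}

For $\theta\in(0,1)$ define $W=(w^\kappa-\theta U)^+$. On $\{W>0\}$ we have $\theta^{1/\kappa}u<w\le u$, hence $w^{\gamma-1}\le C_\theta u^{\gamma-1}$. By \eqref{mono}, on this set
\begin{equation}\label{gradW}
|\nabla W|^p\le Cw^{\gamma-1}|\nabla w|^p+C\theta^p|\nabla U|^p
\le CC_\eta\,w^{\gamma-1}\mathcal D+C(\eta C_\theta+\theta^p)|\nabla U|^p .
\end{equation}
To justify this computation, perform it on $(W-\tau)^+$. That function is a Lipschitz function of $(w,u)$ which vanishes for small $w$, so it lies in $W^{1,p}_0(\Omega\cap B)$. The right-hand side of \eqref{gradW} is integrable by \eqref{diss} and Lemma \ref{cacc}, and therefore $W\in W^{1,p}_0(\Omega\cap B)$ as well.

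We choose first $\theta$ and then $\eta$ small. Then \eqref{comp2} follows from \eqref{gradW}, \eqref{diss} and \eqref{cacc1}. Finally
$$
U\le2^\kappa(z^\kappa+w^\kappa)\le2^\kappa(z^\kappa+W+\theta U),
$$
which gives \eqref{comp1} as soon as $\theta\le2^{-\kappa-1}$.
\end{proof}

\subsection{Further useful tools}

We need the potential estimates for the $p$-Laplacian in the following form.

\begin{lemma}\label{pot}
Let $u\in C^1(B_{4\rho}(x))$ be positive, with $-\Delta_pu=g$ and $0\le g\in L^\infty$. Put $\ell=\inf_{B_\rho(x)}u$ and $\mu(r)=\int_{B_r(x)}g$. Then
$$
u(x)\le C\ell+C\int_0^\rho\Big(\frac{\mu(r)}{r^{N-p}}\Big)^{\frac1{p-1}}\frac{dr}r,\qquad
|\nabla u(x)|\le C\,\frac\ell\rho+C\left(\int_0^\rho\frac{\mu(r)}{r^{N-1}}\frac{dr}r\right)^{\frac1{p-1}},
$$
with $C$ depending only on $N$ and $p$.
\end{lemma}

\begin{proof}
The weak Harnack inequality \cite{tr} states that $\fint_{B_{2\rho}(x)}u^a\le C\ell^a$ whenever $a>0$ and $a(N-p)<N(p-1)$. If $p\le N$, the first estimate is proved in \cite[Theorem 1.6]{km} with $\inf_{B_{\rho/2}(x)}u$ in place of $\ell$, and this infimum is at most $C\ell$. If $p>N$, positive supersolutions satisfy the full Harnack inequality, so $u(x)\le C\ell$.

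The second estimate is known with $\big(\fint_{B_\rho(x)}|\nabla u|^b\big)^{1/b}$ in place of $\ell/\rho$. One can take $b=1$ if $p\ge2$ \cite{kum}, $b=2-p$ if $\frac{3N-2}{2N-1}<p<2$ \cite[Theorem 1.1]{dz}, and $b=\frac{(p-1)^2}2$ if $1<p<\frac32$ \cite[Theorem 1.5]{np}. These ranges cover all $p$, and in each of them $b<\min\{p,\frac{N(p-1)}{N-1}\}$. For small $\theta>0$, H\"older's inequality gives
$$
\fint_{B_\rho(x)}|\nabla u|^b\le\left(\fint_{B_\rho(x)}\frac{|\nabla u|^p}{u^{1+\theta}}\right)^{\frac bp}\left(\fint_{B_\rho(x)}u^{\frac{(1+\theta)b}{p-b}}\right)^{1-\frac bp}.
$$
By the Caccioppoli inequality for supersolutions, the first integral on the right is at most $C\rho^{-p}\fint_{B_{2\rho}(x)}u^{p-1-\theta}$. The weak Harnack inequality now applies to both factors and bounds the product by $C(\ell/\rho)^b$.
\end{proof}

The following real variable lemma is a variant of those in \cite{cp,sh}. Since the dependence of the constants matters, we prove it in the Appendix.

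\begin{lemma}\label{real}
Let $1<t<t_1$ and $K\ge1$. Let $B_0$ be a ball, and let $F\in L^1(B_0)$ and $G\in L^t(B_0)$ be nonnegative. Assume that for every $\vare\in(0,1)$ and every ball $B$ with $KB\subset B_0$ there are $F_1,F_2\ge0$ such that $F\le F_1+F_2$ in $B$ and
$$
\left(\fint_BF_1^{t_1}\right)^{\frac1{t_1}}\le C_1\fint_{KB}F,\qquad
\fint_BF_2\le\vare\fint_{KB}F+C_\vare\fint_{KB}G .
$$
Then
$$
\left(\fint_{\frac12B_0}F^t\right)^{\frac1t}\le C\fint_{B_0}F+C\left(\fint_{B_0}G^t\right)^{\frac1t},
$$
where $C$ depends only on $N,t,t_1,K,C_1$ and the function $\vare\mapsto C_\vare$.
\end{lemma}

\section{Pointwise estimates}\label{sec3}

\subsection{The interior estimate}

\begin{lemma}\label{inter}
Let $0\le s<1$ and $u\in\cS(f,B)$. Let $x\in\Omega$ be such that $B_{\delta(x)}(x)\subset B$, and put $\underline u(x)=\inf_{B_{\delta(x)/4}(x)}u$. Then
\begin{equation}\label{inter1}
F_s[u](x)+V_s[u](x)\le C\,M_s(f\chi_B)(x)+C\,\frac{\underline u(x)^{p-1+\gamma}}{\delta(x)^{p-s}},
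\end{equation}
where $C$ depends only on $N,p,\gamma,s$.
\end{lemma}

\begin{proof}
We may assume that $u(x)>0$ and that $A:=M_s(f\chi_B)(x)$ is finite. Then $u$ is positive and of class $C^1$ in $B_{\delta(x)}(x)$. Let $\ell(r)=\inf_{B_r(x)}u$. The function
$$
r\longmapsto\ell(r)^{p-1+\gamma}-A\,r^{p-s}
$$
is continuous, and it is positive for small $r$. Let $\rho$ be its first zero in $(0,\delta(x)/4]$, or $\rho=\delta(x)/4$ if there is none. With $\ell=\ell(\rho)$ we have $A\le\ell^{p-1+\gamma}\rho^{s-p}$ in both cases.

In $B_\rho(x)$ we have $g\le\ell^{-\gamma}f$. Hence, for $r\le\rho$,
$$
\int_{B_r(x)}g\le C\ell^{-\gamma}A\,r^{N-s}\le C\,\frac{\ell^{p-1}}{\rho^{p-s}}\,r^{N-s}.
$$
Since $s<1$, both integrals in Lemma \ref{pot} converge, and we get
$$
\ell\le u(x)\le C\ell,\qquad|\nabla u(x)|\le C\ell/\rho .
$$
As $\rho\le\delta(x)$, the left-hand side of \eqref{inter1} is at most $C\ell^{p-1+\gamma}\rho^{s-p}$. By the choice of $\rho$, the quantity $\ell^{p-1+\gamma}\rho^{s-p}$ equals either $A$ or $\underline u(x)^{p-1+\gamma}(\delta(x)/4)^{s-p}$.
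\end{proof}

\subsection{The estimate up to the boundary}

\begin{proof}[Proof of Theorem \ref{thmP}]
We first argue on $u=u_n$. Fix $x\in\Omega$ and $x_0\in\partial\Omega$ with $|x-x_0|=\delta(x)$. Write $B_R=B_R(x_0)$ and
$$
E(R)=\frac1{R^p}\fint_{B_R}U^p .
$$
We apply Lemma \ref{comp} in $B_{R/2}$. Since $z\le u$, \eqref{sup} gives $z^{p-1+\gamma}\le CR^pE(R)$ in $B_{R/4}$. Then $(D_\sigma)$ gives, for $0<\vartheta<\frac14$,
$$
z^{p-1+\gamma}\le C\vartheta^{\sigma(p-1+\gamma)}R^pE(R)\quad\text{in }B_{\vartheta R}.
$$
By Poincar\'e's inequality and \eqref{comp2},
$$
\fint_{B_{\vartheta R}}W^p\le C\vartheta^{-N}R^p\Big(\vare E(R)+C_\vare\fint_{B_R}f\Big).
$$
Inserting these two bounds in \eqref{comp1} we find
$$
E(\vartheta R)\le C\big(\vartheta^{\sigma(p-1+\gamma)-p}+\vare\vartheta^{-N-p}\big)E(R)+CC_\vare\vartheta^{-N-p}\fint_{B_R}f .
$$
The exponent $\sigma(p-1+\gamma)-p$ is positive, so we can fix $\vartheta$ and then $\vare$ to make the coefficient of $E(R)$ at most $\frac12$. If $R\ge\delta(x)$, then $\fint_{B_R}f\le2^NMf(x)$, and hence
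$$
E(\vartheta R)\le\tfrac12E(R)+C\,Mf(x).
$$

Let $R_0=4\diam\Omega$. By \eqref{basic} and Poincar\'e's inequality, $E(R_0)\le C\fint_{B_{R_0}}f\le C\,Mf(x)$. Induction gives $E(\vartheta^jR_0)\le C\,Mf(x)$ as long as $\vartheta^jR_0\ge2\delta(x)$. The last of these radii is comparable to $\delta(x)$, and the corresponding ball contains $B_{\delta(x)/4}(x)$. Therefore
$$
\underline u(x)^{p-1+\gamma}\le C\delta(x)^pMf(x),
$$
and Lemma \ref{inter} with $s=0$ proves \eqref{point} for $u_n$.

Finally, $U_n\to U$ pointwise. The vector fields $\Phi$ with $|\Phi|^p\le C\,Mf$ a.e. form a closed convex subset of $L^p(\Omega)^N$. By \eqref{basic}, the gradient bound passes to the limit as well.
\end{proof}

\section{Maximal regularity}\label{sec4}

\subsection{A general estimate}

Theorem \ref{thmM} follows from the case $s=0$ of the next result. The case $s=1-\gamma$ will be used in Section \ref{sec5}.

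\begin{proposition}\label{gen}
Let $0\le s<1$ and $1<t<\infty$. Assume that
\begin{equation}\label{Rst}
\fint_{B_{R/4}(x_0)}V_s[z]^t\le C_0R^{-(p-s)t}
\end{equation}
for all $x_0\in\partial\Omega$, $R>0$ and $z\in\cH(B_R(x_0))$ with $z\le1$. If $B_0$ is a ball centered on $\partial\Omega$ and $u\in\cS(f,B_0)$, then
\begin{equation}\label{genloc}
\left(\fint_{\frac12B_0}\big(F_s[u]+V_s[u]\big)^t\right)^{\frac1t}\le C\fint_{B_0}V_s[u]+C\left(\fint_{B_0}M_s(f\chi_{B_0})^t\right)^{\frac1t}.
\end{equation}
Moreover, the solutions to \eqref{approx} satisfy
\begin{equation}\label{genglob}
\big\|F_s[u_n]+V_s[u_n]\big\|_t\le C\|M_sf\|_{L^t(\rn)} .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: self-improvement.} Let $B=B_R(y)$ and $z\in\cH(35B)$. We claim that
\begin{equation}\label{rh}
\left(\fint_BV_s[z]^t\right)^{\frac1t}\le C\fint_{35B}V_s[z].
\end{equation}
Suppose first that $\operatorname{dist}(y,\partial\Omega)\ge3R$. Then either $B$ does not meet $\Omega$, or $\delta$ is comparable to a constant in $2B$ and \eqref{rh} follows from \eqref{sup}.

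Otherwise pick $x_0\in\partial\Omega$ with $|x_0-y|<3R$, so that $B\subset B_{4R}(x_0)$ and $B_{32R}(x_0)\subset35B$. Since $\delta\le32R$ in $B_{32R}(x_0)$, \eqref{sup} gives
$$
\sup_{B_{16R}(x_0)}z^{p-1+\gamma}\le CR^{p-s}\fint_{35B}V_s[z].
$$
We divide $z$ by its supremum over $B_{16R}(x_0)$ and apply \eqref{Rst} in that ball. This proves \eqref{rh}.

As \eqref{rh} holds for all balls, Gehring's lemma \cite[Chapter 6]{gi} provides $t_1>t$, independent of $z$ and $B$, such that
\begin{equation}\label{rh1}
\left(\fint_BV_s[z]^{t_1}\right)^{\frac1{t_1}}\le C\fint_{70B}V_s[z]\qquad\text{for all }z\in\cH(70B).
\end{equation}

\emph{Step 2: the decomposition.} We may assume that the right-hand side of \eqref{genloc} is finite. We check the hypotheses of Lemma \ref{real} with
$$
F=V_s[u],\qquad G=M_s(f\chi_{B_0}),\qquad K=140 .
$$
Let $B=B_R(y)$ with $KB\subset B_0$, and apply Lemma \ref{comp} in $70B$. By \eqref{comp1} we have $F\le F_1+F_2$ with
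$$
F_1=C\,V_s[z],\qquad F_2=C\,W^p\delta^{s-p}\chi_\Omega .
$$
The bound required for $F_1$ follows from \eqref{rh1} and $z\le u$.

To estimate $F_2$ put $d=R+\delta(y)$. We have
\begin{equation}\label{F2}
\fint_BF_2\le C\,d^{s-p}R^p\fint_{70B}|\nabla W|^p .
\end{equation}
Indeed, if $\delta(y)\ge2R$, then $\delta\ge d/3$ in $B$ and we use Poincar\'e's inequality in $70B$. If $\delta(y)<2R$, then $R\le d\le3R$ and $\delta\le3R$ in $B$, and we use \eqref{hardy}.

Now $\delta\le Kd$ in $KB$, so $d^{s-p}U^p\le CF$ there. Also $d^{s-p}R^p\le R^s$, and $R^s\fint_{KB}f\le C\inf_{KB}G$. Thus \eqref{F2} and \eqref{comp2} give
$$
\fint_BF_2\le C\vare\fint_{KB}F+CC_\vare\fint_{KB}G .
$$
Lemma \ref{real} now proves \eqref{genloc} for the term $V_s[u]$.

\emph{Step 3: the gradient and the global bound.} If $x\in\Omega\cap\frac12B_0$, then $B_{\delta(x)}(x)\subset B_0$, because $B_0$ is centered on $\partial\Omega$. Lemma \ref{inter} gives $F_s[u]\le C(G+V_s[u])$ at $x$, which completes the proof of \eqref{genloc}.

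Finally let $B_0$ have radius $R_0=4\diam\Omega$. By \eqref{hardy} and \eqref{basic},
$$
\fint_{B_0}V_s[u_n]\le CR_0^s\fint_{B_0}f\le C\inf_{B_0}M_sf ,
$$
so \eqref{genglob} follows from \eqref{genloc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmM}]
Condition $(R_m)$ is \eqref{Rst} with $s=0$ and $t=m$. If it holds, Proposition \ref{gen} and the maximal theorem give \eqref{local}, and they give \eqref{global} for $u_n$. The latter passes to the limit by \eqref{basic} and lower semicontinuity.

Conversely, let $z\in\cH(B_R(x_0))$ with $z\le1$. Then $(R_m)$ follows from \eqref{local} with $B=B_{R/2}(x_0)$ and $f=0$, together with \eqref{zL1} for $\theta=\gamma$.
\end{proof}

\subsection{The case of the Laplacian}

Here $p=2$ and $v=u^{1+\gamma}=U^2$. We use the known inequality (see \cite{lv})
\begin{equation}\label{lv}
\int_{\{v>0\}}\frac{|\nabla v|^{2m}}{v^m}\le C\int_{\rn}|D^2v|^m,
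\end{equation}
valid for $1<m<\infty$ and nonnegative $v\in W^{2,m}(\rn)$ with compact support. For smooth $v$ it follows from H\"older's inequality and the identity
$$
\int\frac{|\partial_iv|^{2m}}{(v+\tau)^m}=\frac{2m-1}{m-1}\int\frac{|\partial_iv|^{2m-2}}{(v+\tau)^{m-1}}\,\partial_{ii}v,\qquad\tau>0 .
$$
The general case follows by mollification.

\begin{proof}[Proof of Theorem \ref{thmL}]
The implication (i)$\Rightarrow$(ii) is contained in Theorem \ref{thmM}.

(ii)$\Rightarrow$(i). Let $z\in\cH(B_R(x_0))$ with $z\le1$. Choose a smooth $\phi\ge0$ with $\phi=0$ in $B_{R/4}(x_0)$, $\phi=1$ outside $B_{R/2}(x_0)$, and $|\Delta\phi|\le\Lambda R^{-2}$, where $\Lambda=\Lambda(N)$. Take $f=\Lambda R^{-2}\chi_{\Omega\cap B_R(x_0)}$ and $n\ge\Lambda R^{-2}$. On the set where $z-\phi>u_n+\frac1n$ we have $u_n+\frac1n<1$, and so
$$
-\Delta u_n\ge\Lambda R^{-2}\ge-\Delta(z-\phi).
$$
Testing with $(z-\phi-u_n-\frac1n)^+$ shows that this set is negligible. Hence $z\le u$ in $B_{R/4}(x_0)$, and $(R_m)$ follows from \eqref{global}.

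(ii)$\Rightarrow$(iii). Since $u\ge u_1$ is locally bounded away from zero, $\Delta u\in L^m_{loc}(\Omega)$, and so $u\in W^{2,m}_{loc}(\Omega)$. We apply the chain rule to $\int_0^uT_k(r)^\gamma\,dr$ and let $k\to\infty$, using that $\nabla U\in L^2$. This gives \eqref{veq} in the sense of distributions. We have $|\nabla v|^2/v=4|\nabla U|^2$ and $|\nabla v|/\delta\le|\nabla U|^2+U^2/\delta^2$. Therefore \eqref{global} yields
$$
\|\Delta v\|_m+\Big\|\frac{\nabla v}{\delta}\Big\|_m+\Big\|\frac v{\delta^2}\Big\|_m\le C\|f\|_m .
$$
Let $\eta_j\in C^\infty_c(\Omega)$ equal $1$ on $\{\delta>\frac1j\}$ and satisfy $\eta_j\ge0$ and $\eta_j+\delta|\nabla\eta_j|+\delta^2|D^2\eta_j|\le C$. By dominated convergence, $\Delta(\eta_jv)\to\chi_\Omega\Delta v$ in $L^m(\rn)$. By the Calder\'on--Zygmund inequality in $\rn$, $\eta_jv$ is a Cauchy sequence in $W^{2,m}_0(\Omega)$, and (iii) follows.

(iii)$\Rightarrow$(ii). Inequality \eqref{lv} bounds $|\nabla U|^2$ in $L^m$. The second inequality in \eqref{hardy} and the maximal theorem then bound $U^2/\delta^2$.

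To complete the proof of \eqref{head1}, let $f\in L^1(\Omega)$ and assume $v\in W^{2,m}_0(\Omega)$. Since $v$ is locally bounded away from zero, \eqref{lv} shows that $u=v^{1/(1+\gamma)}\in W^{2,m}_{loc}(\Omega)$. Thus \eqref{veq} holds a.e., and \eqref{lv} gives $\|f\|_m\le C\|D^2v\|_m$.

It remains to show that $(D_\sigma)$ is necessary for \eqref{point}. Put $\alpha=\frac2{1+\gamma}$ and let $b$ be the solution with $f\equiv1$. By \eqref{point}, $b\le C\delta^\alpha$ and $b^{\gamma-1}|\nabla b|^2\le C$; in particular $b$ is smooth in $\Omega$. Fix a small $\theta\in(0,\gamma)$ and set $\sigma=\alpha(1+\theta)$, so that $\alpha<\sigma<2$. Then
$$
-\Delta b^{1+\theta}=(1+\theta)\,b^{\theta-\gamma}\big(1-\theta b^{\gamma-1}|\nabla b|^2\big)\ge c\,\delta^{\sigma-2}.
$$
In $\Omega\cap B_R(x_0)$ we have $\delta\le R$. Hence, for a large $L$ independent of $x_0$ and $R$, the function
$$
L\,R^{-\sigma}b^{1+\theta}+R^{-2}|x-x_0|^2
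$$
is superharmonic there. Any $z\in\cH(B_R(x_0))$ vanishes continuously on $\partial\Omega\cap B_R(x_0)$, by Remark \ref{remD}. If $z\le1$, the maximum principle shows that $z$ lies below this function. This proves $(D_\sigma)$.
\end{proof}

\subsection{On the admissible exponents}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $z\in\cH(B_R(x_0))$ with $z\le1$, and let $x\in\Omega\cap B_{R/4}(x_0)$. We apply $(D_\sigma)$ in the ball of radius $R/2$ centered at a boundary point nearest to $x$. This gives
\begin{equation}\label{zdelta}
z(x)\le C\big(\delta(x)/R\big)^\sigma .
\end{equation}
Put $k=(m-1)(p-1+\gamma m')$, so that $m(p-1+\gamma)=p-1+k$. By assumption there is $\theta>0$ with $\sigma(k-\theta)\ge p(m-1)$. Hence, in $\Omega\cap B_{R/4}(x_0)$,
$$
\Big(\frac{z^{p-1+\gamma}}{\delta^p}\Big)^m=\frac{z^{k-\theta}}{\delta^{p(m-1)}}\,\frac{z^{p-1+\theta}}{\delta^p}\le\frac C{R^{p(m-1)}}\,\frac{z^{p-1+\theta}}{\delta^p},
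$$
and $(R_m)$ follows from \eqref{zL1}. Cases (a), (b) and (c) follow from Remark \ref{remD}; note that $\gamma m'>1$ is the same as $m(1-\gamma)<1$.

If $\Omega$ is of class $C^2$, Hopf's lemma gives $u\ge u_1\ge c\delta$. So $U^p\delta^{-p}\ge c\delta^{\gamma-1}$, which is not in $L^m(\Omega)$ when $m(1-\gamma)\ge1$.
\end{proof}

Condition $(R_m)$ can often be checked directly, and it then gives the exact range.

\begin{example}
Let $p=2$ and let $\Omega$ be a polygon in the plane. Consider a vertex with angle $\omega$, placed at the origin. The conformal map $x\mapsto x^{\pi/\omega}$ and an odd reflection show that any $z\in\cH(B_R(0))$ with $z\le1$ satisfies
$$
z\le C\,\frac\delta R\Big(\frac{|x|}R\Big)^{\frac\pi\omega-1}\quad\text{in }\Omega\cap B_{R/2}(0),
$$
for small $R$. The function $\operatorname{Im}(x/R)^{\pi/\omega}$ shows that this bound is optimal. Integrating in polar coordinates, we find that \eqref{head1} holds if and only if
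$$
m(1-\gamma)<1\qquad\text{and}\qquad\frac\pi\omega(1+\gamma)>2-\frac2m ,
$$
where $\omega$ is the largest interior angle. At the tip of a slit we have $\omega=2\pi$, and the second condition fails for large $m$ if $\gamma<3$. Together with Corollary \ref{cor}(b), this shows that \eqref{head1} holds for all $m$ in all simply connected planar domains exactly when $\gamma\ge3$.
\end{example}

\section{Optimal Sobolev regularity}\label{sec5}

In this section we prove Theorem \ref{thmS}. The domain is Lipschitz in all cases. We use that $|\{x\in\Omega:\delta(x)<r\}|$ is comparable to $r$ for $r\le\diam\Omega$, and that $u/\delta\in L^q(\Omega)$ if $u\in W^{1,q}_0(\Omega)$ and $q>1$.

Optimality will follow from a lower bound. If $f\ge f_0>0$ in a ball $B_\rho(x)\subset\Omega$, then
\begin{equation}\label{lower}
u^{p-1+\gamma}\ge c\,f_0\,\rho^p\quad\text{in }B_{\rho/2}(x).
\end{equation}
To see this, let $\psi(y)=\lambda\big(1-(|y-x|/\rho)^{p'}\big)$. We have $-\Delta_p\psi=N(p'\lambda)^{p-1}\rho^{-p}$, and we choose $\lambda$ so that this number equals $f_0\lambda^{-\gamma}$. For $n\ge f_0$ we have $-\Delta_pu_n\ge-\Delta_p\psi$ on the set $\{\psi>u_n+\frac1n\}$. Hence $\psi\le u_n+\frac1n$, which gives \eqref{lower}.

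\subsection{The case $\gamma\le1$}

Put $s=1-\gamma$, so that
$$
F_s[u]=|\nabla u|^{p-1+\gamma},\qquad V_s[u]=(u/\delta)^{p-1+\gamma}.
$$
By Remark \ref{remD}, \eqref{zdelta} holds with $\sigma$ as close to $1$ as we like. Given $t>1$, we choose $\sigma$ with $a:=(1-\sigma)(p-1+\gamma)t<1$. Since $\fint_{B_R(x_0)}\chi_\Omega\,\delta^{-a}\le CR^{-a}$, condition \eqref{Rst} holds.

Suppose that $sm<N$, and take $t=\frac{Nm}{N-sm}$. By \eqref{genglob},
$$
\Big\||\nabla u_n|+\frac{u_n}\delta\Big\|_{t(p-1+\gamma)}^{p-1+\gamma}\le C\|M_sf\|_{L^t(\rn)}\le C\|f\|_m .
$$
Condition \eqref{q1} says that $q\le t(p-1+\gamma)$. Under it, $u_n$ is bounded in $W^{1,q}_0(\Omega)$, and so $u\in W^{1,q}_0(\Omega)$. If $sm\ge N$, we apply this result with an exponent slightly below $N/s$ and reach any finite $q$.

Now assume that \eqref{q1} fails. For large $i$ let $\rho_i=2^{-i}$, choose $x_i$ with $\delta(x_i)=2\rho_i$, and set
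$$
f=\sum_ii^{-2}\rho_i^{-N/m}\chi_{B_{\rho_i}(x_i)}\in L^m(\Omega).
$$
By \eqref{lower},
$$
\int_{B_{\rho_i/2}(x_i)}\Big(\frac u\delta\Big)^q\ge c\;i^{-\frac{2q}{p-1+\gamma}}\,\rho_i^{\,N-\frac{q(N-m(1-\gamma))}{m(p-1+\gamma)}}\longrightarrow\infty .
$$
Hence $u\notin W^{1,q}_0(\Omega)$.

\subsection{The case $\gamma>1$}

Let
$$
q_*=\frac{m(p-1+\gamma)}{1+m(\gamma-1)},
$$
and observe that $1<q_*<pm$ for every $m\ge1$. The weight $u^{\gamma-1}$ in \eqref{global} now degenerates where $u$ is small. The next lemma deals with that region.

\begin{lemma}\label{levels}
Let $\Omega$ be Lipschitz, $\gamma>1$, $1\le m<\infty$ and $1<q<q_*$. Let $0\le u\in W^{1,p}_0(\Omega)$ satisfy $-\Delta_pu\ge0$ and $\int_{\{u\le1\}}F_0[u]^m\le K$. Then $\int_{\{u\le1\}}|\nabla u|^q\le C$, where $C$ depends on $u$ only through $K$.
\end{lemma}

\begin{proof}
For $0<\lambda\le1$ let $A_\lambda=\{\frac\lambda2<u\le\lambda\}$, and define $\rho$ by $\rho^{pm-1}=\lambda^{m(p-1+\gamma)}$. The assumption gives
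\begin{equation}\label{lev1}
\int_{A_\lambda}|\nabla u|^{pm}\le C\lambda^{m(1-\gamma)}=C(\lambda/\rho)^{pm}\rho .
\end{equation}
For $r>0$ let $\phi_r=\min\{1,(2\delta/r-1)^+\}$. We test the inequality $-\Delta_pu\ge0$ with $(2\lambda\phi_r-u)^+$ and use H\"older's inequality. This gives
\begin{equation}\label{lev2}
\int_{A_\lambda\cap\{\delta\ge r\}}|\nabla u|^p\le(2\lambda)^p\into|\nabla\phi_r|^p\le C(\lambda/r)^p\,r .
\end{equation}
We claim that
\begin{equation}\label{lev3}
\int_{A_\lambda}|\nabla u|^q\le C(\lambda/\rho)^q\rho .
\end{equation}
The set $\Omega\cap\{\delta<\rho\}$ has measure at most $C\rho$, so there the claim follows from \eqref{lev1} and H\"older's inequality. On $\{\delta\ge\rho\}$, if $q\ge p$, we interpolate between \eqref{lev1} and \eqref{lev2} with $r=\rho$. If $q<p$, then \eqref{lev2} and H\"older's inequality bound the integral over $A_\lambda\cap\{r\le\delta<2r\}$ by $C(\lambda/r)^qr$. We sum over $r=2^j\rho$, $j\ge0$, using $q>1$. This proves \eqref{lev3}.

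The right-hand side of \eqref{lev3} is $C\lambda^\beta$ with
$$
\beta=q-\frac{(q-1)\,m\,(p-1+\gamma)}{pm-1},
$$
and $\beta>0$ is equivalent to $q<q_*$. Summing over $\lambda=2^{-i}$, $i\ge0$, concludes the proof.
\end{proof}

The sequence $F_0[u_n]$ is bounded in $L^m(\Omega)$. For $m=1$ this is \eqref{basic}, and for $m>1$ it follows from Corollary \ref{cor}(a) and \eqref{genglob}. On $\{u_n>1\}$ we have $|\nabla u_n|^p\le F_0[u_n]$, and Lemma \ref{levels} applies on $\{u_n\le1\}$. So $u_n$ is bounded in $W^{1,q}_0(\Omega)$ for $1<q<q_*$, which is \eqref{q2}.

To prove optimality let $a=1+m(\gamma-1)>1$ and
$$
f=\delta^{-\frac1m}L^{-\frac am},\qquad\text{where }L=\log\frac{e\diam\Omega}{\delta}.
$$
Then $f\in L^m(\Omega)$. Estimate \eqref{lower} in the balls $B_{\delta(x)/2}(x)$ gives $u^{p-1+\gamma}\ge cf\delta^p$. Consequently
$$
\Big(\frac u\delta\Big)^{q_*}\ge c\,\big(f\delta^{1-\gamma}\big)^{\frac ma}=\frac c{\delta L}\notin L^1(\Omega),
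$$
and $u\notin W^{1,q}_0(\Omega)$ for any $q\ge q_*$. The proof of Theorem \ref{thmS} is complete.\qed

\section{Some further remarks, extensions, and open problems}\label{sec6}

The equation was used only through the inequalities $0\le-\Delta_pu_n\le fu_n^{-\gamma}$. The upper bounds \eqref{point} and \eqref{global} therefore apply to $-\Delta_pu=h(u)f$ whenever $0\le h(r)\le Kr^{-\gamma}$ for all $r>0$, for any solution obtained as the a.e. limit of the usual truncated problems. No monotonicity of $h$ is needed. Also, \eqref{point} immediately gives the analogue of \eqref{global} in any function lattice on which $M$ is bounded, such as Muckenhoupt weighted, Lorentz or Morrey spaces.

Lemma \ref{levels} settles the question on traces raised in \cite[Section 5]{op}. The solutions constructed there, for a general nonlinearity, a finite measure and an operator $-\operatorname{div}(A(x)\nabla\,\cdot\,)$, are limits of supersolutions $u_n$ in $H^1_0(\Omega)$. For $\gamma>1$ it is shown in \cite[Section 4.1]{op} that $T_1(u_n)^{\frac{\gamma+1}2}$ is bounded in $H^1_0(\Omega)$, and that $(u_n-1)^+$ is bounded in $W^{1,q}_0(\Omega)$ for $q<\frac N{N-1}$. Estimate \eqref{lev2} needs only ellipticity and boundedness of $A$. So the lemma applies with $p=2$ and $m=1$, and
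$$
u\in W^{1,q}_0(\Omega)\qquad\text{for }1<q<\min\Big\{\frac N{N-1},\,1+\frac1\gamma\Big\}.
$$
The boundary datum is thus attained in the classical sense of traces.

\medskip

For $\gamma<1$ estimate \eqref{point} fails even in a ball, by Corollary \ref{cor}. For the Laplacian it is replaced by a bound in terms of the Riesz potential $I_{s}f(x)=\into f(y)|x-y|^{s-N}dy$.

\begin{proposition}\label{riesz}
Let $p=2$, $0<\gamma<1$, and let $\Omega$ be of class $C^2$. Then the solution to \eqref{model} satisfies
$$
\Big(|\nabla u|+\frac u\delta\Big)^{1+\gamma}\le C\,I_{1-\gamma}f\quad\text{a.e. in }\Omega .
$$
\end{proposition}

\begin{proof}
We use a convexity argument of the kind employed in \cite{gv}. Let $\xi\in H^1_0(\Omega)$ solve $-\Delta\xi=1$. Both $\xi$ and $u_n$ are Lipschitz and comparable to $\delta$. Put $w=u_n/\xi$. Then $\xi w^{1+\gamma}\in H^1_0(\Omega)$ and
$$
-\Delta(\xi w^{1+\gamma})=-(1+\gamma)w^\gamma\Delta u_n-\gamma w^{1+\gamma}-\gamma(1+\gamma)\xi w^{\gamma-1}|\nabla w|^2\le(1+\gamma)\frac{T_n(f)}{\xi^\gamma}.
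$$
The Green function of $\Omega$ is bounded by
$$
C\,\frac{\delta(x)\min\{\delta(y),|x-y|\}}{|x-y|^N}\le C\,\frac{\delta(x)\,\delta(y)^\gamma}{|x-y|^{N-1+\gamma}} .
$$
Hence $(u_n/\delta)^{1+\gamma}\le C\,I_{1-\gamma}f$. Since $M_{1-\gamma}f\le C\,I_{1-\gamma}f$, Lemma \ref{inter} with $s=1-\gamma$ gives the same bound for $|\nabla u_n|^{1+\gamma}$. We pass to the limit as in the proof of Theorem \ref{thmP}.
\end{proof}

Two questions remain open for $p\ne2$. We do not know whether Proposition \ref{riesz} holds with the exponent $p-1+\gamma$. Moreover, we have shown that $(R_m)$ is necessary for the local estimate \eqref{local} for every $p$, but for the global estimate \eqref{global} only when $p=2$. The missing step is a nonlinear substitute for the subtraction of $\phi$ in the proof of Theorem \ref{thmL}.

\section{Appendix}

\subsection{Proof of Lemma \ref{real}}

We use an exit time argument as in \cite{acm}. By scaling, $B_0=B_1$, where $B_r=B_r(0)$. Let $A,L\ge1$ and $\vare$ be parameters to be chosen, and put $H=F+AG$. Fix $\frac12\le r<r'\le1$ and set
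$$
\rho_0=\frac{r'-r}{5K},\qquad\lambda_0=\rho_0^{-N}\fint_{B_1}H .
$$
If $x\in B_r$ and $\rho_0\le\rho\le5K\rho_0$, the average of $H$ over $B_\rho(x)$ is at most $\lambda_0$.

Let $\lambda>\lambda_0$. For a.e. $x\in B_r\cap\{F>\lambda\}$ there is then a largest radius $\rho_x<\rho_0$ at which the average of $H$ equals $\lambda$. By Vitali's lemma we obtain disjoint balls $B^i$ such that the balls $5B^i$ cover $B_r\cap\{F>\lambda\}$ up to a null set, $5KB^i\subset B_{r'}$, and
$$
\fint_{B^i}H=\lambda,\qquad\fint_{5KB^i}H\le\lambda .
$$
We use the decomposition in $5B^i$. Where $F>L\lambda$, either $F\le2F_2$, or $F\le2F_1$ and $F_1>L\lambda/2$. Therefore
$$
\int_{5B^i\cap\{F>L\lambda\}}F\le2\int_{5B^i}F_2+2\Big(\frac{L\lambda}2\Big)^{1-t_1}\int_{5B^i}F_1^{t_1}\le C\Big(\vare+\frac{C_\vare}A+L^{1-t_1}\Big)\lambda|B^i| .
$$
On the other hand, the identity $\int_{B^i}H=\lambda|B^i|$ gives
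$$
\frac\lambda2|B^i|\le\int_{B^i\cap\{F>\lambda/4\}}F+\int_{B^i\cap\{AG>\lambda/4\}}AG .
$$
Summing over $i$ and writing $\eta=C(\vare+C_\vare/A+L^{1-t_1})$, we get
$$
\int_{B_r\cap\{F>L\lambda\}}F\le\eta\int_{B_{r'}\cap\{F>\lambda/4\}}F+\eta\int_{B_1\cap\{AG>\lambda/4\}}AG\qquad\text{for }\lambda>\lambda_0 .
$$
For $\lambda\le\lambda_0$ we bound the left-hand side by $\int_{B_1}F$.

Given $k>0$, let $J(r)=\int_{B_r}F\min(F,k)^{t-1}$, which is finite. We multiply the last inequalities by $(t-1)\lambda^{t-2}$ and integrate over $(0,k/L)$. This gives
$$
J(r)\le(4L)^{t-1}\eta\Big(J(r')+\int_{B_1}(AG)^t\Big)+(L\lambda_0)^{t-1}\int_{B_1}F .
$$
Since $t<t_1$, we can choose $L$ large, then $\vare$ small, and then $A$ large, so that $(4L)^{t-1}\eta\le\frac12$. Hence
$$
J(r)\le\frac12J(r')+C\int_{B_1}G^t+\frac C{(r'-r)^{N(t-1)}}\Big(\int_{B_1}H\Big)^t .
$$
The iteration lemma \cite[Lemma 6.1]{gi} yields
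$$
J(\tfrac12)\le C\int_{B_1}G^t+C\Big(\int_{B_1}H\Big)^t .
$$
We let $k\to\infty$ and apply H\"older's inequality to $G$.\qed

\end{document}
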